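\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\operatorname{id}}

\title[Centers at infinity of piecewise linear Li\'enard systems]{Period annuli and the center--focus problem at infinity\\ for piecewise linear Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the center--focus problem at infinity for \(\dot x=y-F(x)\), \(\dot y=-x\), where \(F\) is piecewise linear with \(n\) switching points. The problem was left open by Chen, Li, Zhang and Zhang [arXiv:2608.19542]. If \(F\) is continuous, we prove that infinity is a center exactly when \(F\) is even. More generally, a period annulus forces \(F\) to be even on the whole region it surrounds, and Cherkas' criterion holds in this global form for continuous piecewise analytic Li\'enard systems with one monodromic equilibrium. The evenness criterion remains true with jumps if all slopes lie in \((-2,2)\). It fails in general: we give an odd, nonzero \(F\) with slopes \(0\) and \(\pm3/\sqrt2\) for which all large orbits are closed. In every case, the focal values of index at most \((8n+12)^{8n+12}\) decide between center and focus.
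\end{abstract}

\maketitle

\section{Introduction and main results}

Counting limit cycles, as required by Hilbert's sixteenth problem, goes together with a second classical task: recognizing the systems that have a continuum of closed orbits. Many limit cycles are usually produced from a return map that is very close to the identity, so one needs to know when this map is exactly the identity.

A standard testing ground for both questions, advocated by Smale \cite{Smale}, is the Li\'enard system
\begin{equation}\label{gen}
\dot x=y-F(x),\qquad \dot y=-g(x).
\end{equation}
Put \(G(x)=\int_0^xg(s)\dd s\). For analytic \(F\) and \(g\) with \(g(0)=0<g'(0)\), Cherkas \cite{Cherkas} showed that the equilibrium on the \(y\)-axis is a center if and only if, near \(0\), the equality \(G(\tilde x)=G(x)\) implies \(F(\tilde x)=F(x)\). Christopher \cite{Chris} gave an algebraic form of this condition for polynomials, and Coll, Prohens and Gasull \cite{CPG} studied the local problem for discontinuous equations. For polynomial systems near infinity, see \cite{CDKL}. In the classical case
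\begin{equation}\label{sys}
\dot x=y-F(x),\qquad \dot y=-x,
\end{equation}
Cherkas' condition says that \(F\) is even.

Piecewise linear functions \(F\) occur in models of circuits and neurons \cite{T}. Bounds on the number of limit cycles in terms of the number of pieces were obtained in \cite{CCJL,CJLL,CLZZ}. Closed orbits that are not isolated are understood when there is one switching line: see \cite{FPRT} for continuous systems, \cite{CFN} for period annuli and \cite{FPTT} for the behavior at infinity. With more switching lines the return map is only piecewise analytic. The identity theorem then no longer connects a distant period annulus with the equilibrium, and the local criteria give no information about it.

We fix the terminology as follows.

\begin{definition}
A continuous function is \emph{piecewise analytic} if its domain is divided by a locally finite set of points into closed intervals, on each of which it extends analytically to a neighborhood. A \emph{piecewise linear} function has finitely many affine pieces and may have jumps. The common endpoints of different pieces are its \emph{switching points}. A \emph{period annulus} is an open annulus filled with periodic orbits. If such an orbit meets a line on which \(F\) jumps, we require both adjacent vector fields to cross the line there transversally and in the same direction.
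\end{definition}

Suppose that \(F\) is piecewise linear and that its two outermost slopes lie in \((-2,2)\). Then all large orbits of \eqref{sys} turn around the origin. Their return map \(\Pi\) on the positive \(y\)-axis has a convergent expansion
\begin{equation}\label{focal}
u\,\Pi(1/u)-1=\sum_{j\ge0}\alpha_ju^j .
\end{equation}
Infinity is a \emph{center} if all the \emph{focal values} \(\alpha_j\) vanish. Otherwise it is a \emph{focus}, whose \emph{order} is the least \(j\) with \(\alpha_j\ne0\).

Chen, Li, Zhang and Zhang \cite[Theorem~1]{CLZZ} classified the dynamics of \eqref{sys} near infinity with one exception, which they single out in the remark following that theorem.

\begin{problem}[\cite{CLZZ}]\label{prob}
Suppose that \(F(x)=F(-x)\) for large \(x\), but \(F\) is not even. Decide whether infinity is a center or a focus.
\end{problem}

No fixed number of focal values can answer this question. Indeed, for every \(n\ge3\), Cai, Chen, Jin and Lu \cite{CCJL} constructed a continuous \(F\) with \(n\) switching points for which infinity is a focus of order \(2n-2\). They did not consider whether all the focal values can vanish.

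Our first two results show that under natural hypotheses they cannot. Both apply to arbitrary period annuli.

\begin{theorem}\label{thm:cont}
Let \(F\) and \(g\) be continuous and piecewise analytic, with \(xg(x)>0\) for \(x\ne0\) and \(g'(0^\pm)>0\). Assume one of the following:
\begin{enumerate}
\item[(i)] \(F'(0^\pm)^2<4g'(0^\pm)\) for both signs;
\item[(ii)] \(F\) and \(g\) are affine on each side of \(0\), near \(0\).
\end{enumerate}
Let \(\Gamma\) be an orbit in a period annulus of \eqref{gen}, and let \([x_-,x_+]\) be its projection on the \(x\)-axis. Then \(G(x_-)=G(x_+)\), and
\[
F(\tilde x)=F(x)\quad\text{whenever}\quad x_-\le\tilde x\le0\le x\le x_+\ \text{ and }\ G(\tilde x)=G(x).
\]
\end{theorem}

Hypothesis (ii) holds whenever \(F\) and \(g\) are piecewise linear, whatever their slopes.

\begin{theorem}\label{thm:jump}
Let \(F\) be piecewise linear, possibly with jumps, and let all its slopes lie in \((-2,2)\). If \(\Gamma\) is an orbit in a period annulus of \eqref{sys}, then \(\Gamma\) projects onto a symmetric interval, and \(F\) is even on that interval away from the switching points.
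\end{theorem}

An even \(F\) makes \eqref{sys} reversible, so these theorems have the following consequence.

\begin{corollary}
Let \(F\) be piecewise linear with outermost slopes in \((-2,2)\). Suppose that \(F\) is continuous, or that all its slopes lie in \((-2,2)\). Then infinity is a center if and only if \(F\) is even. In particular, the answer to Problem~\ref{prob} for such \(F\) is always a focus.
\end{corollary}

When jumps and steep slopes occur together, there are centers of a different kind.

\begin{theorem}\label{thm:example}
Let \(F\) be the odd function given for \(x>0\) by
\[
F(x)=\begin{cases}
(3x-2)/\sqrt2,&\text{if } 1<x<2,\\
(6-3x)/\sqrt2,&\text{if } 2<x<3,\\
0,&\text{otherwise}.
\end{cases}
\]
Then infinity is a center of \eqref{sys}.
\end{theorem}

We do not obtain a list of all centers of this kind. The last result gives instead a finite criterion, valid for every piecewise linear \(F\).

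\begin{theorem}\label{thm:order}
Let \(F\) be piecewise linear with \(n\) switching points and outermost slopes in \((-2,2)\). Then infinity is a center if and only if
\[
\alpha_j=0\quad\text{for all}\quad 0\le j\le(8n+12)^{8n+12}.
\]
\end{theorem}

Two ideas of \cite{CCJL} underlie the proofs. The first is to write each half-return map as the half-turn of its outermost piece, conjugated by transition maps, and to compare the left and right conjugacies. In \cite{CCJL} this comparison is expanded to finite order at infinity. We keep it exact and continue it analytically, which allows us to remove the outermost pieces one pair at a time. The second idea is to encode an orbit by one unknown for each crossing. We combine it with a multiplicity estimate of Gabrielov \cite{Gab}. Attaching involutions to tangencies is classical; see Teixeira \cite{Tei}. The slope in Theorem~\ref{thm:example} was suggested by the circular solution of the Loewner equation in \cite{KNK}.

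Section~\ref{sec2} proves Theorem~\ref{thm:cont}. Section~\ref{sec3} treats functions with jumps and proves Theorems~\ref{thm:jump} and~\ref{thm:example}. Section~\ref{sec4} proves Theorem~\ref{thm:order}.

\section{The continuous case}\label{sec2}

We begin by reducing to \(g(x)=x\). The change \(X=\operatorname{sgn}(x)\sqrt{2G(x)}\) is analytic with positive derivative on each closed piece. After multiplication of the vector field by \(X/g(x)>0\), it takes \eqref{gen} into the form \eqref{sys} with a continuous piecewise analytic function. The conclusion of Theorem~\ref{thm:cont} becomes evenness of this function. Only a compact range of \(X\) matters, so we may take it to be defined on \(\R\). A translation of \(y\) gives \(F(0)=0\).

Put \(f_R(x)=F(x)\) and \(f_L(x)=F(-x)\) for \(x\ge0\). Using \((x,t)\mapsto(-x,-t)\) on the left, both halves of \eqref{sys} take the form
\begin{equation}\label{half}
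\dot x=y-f(x),\qquad \dot y=-x,\qquad x>0,
\end{equation}
with \(f=f_R\) or \(f=f_L\). Subscripts \(R\) and \(L\) will distinguish the two cases. By hypothesis, either \(|f'(0)|<2\), or \(f(x)=mx\) near \(0\).

Since \(f\) is locally Lipschitz, \(\ddot x=-x<0\) wherever \(\dot x=0\). Hence an orbit of \eqref{half} has at most one turning point. The orbit \(\gamma(a)\) turning at \((a,f(a))\) consists of an upper and a lower graph over \((0,a]\). Denote their limits at \(x=0\) by \(y^+(a)\ge0\) and \(y^-(a)\le0\), and set \(y^\pm(0)=0\).

The orbits are nested, so \(y^+\) and \(-y^-\) are nondecreasing. They omit no intermediate value, because an orbit enclosed by \(\gamma(a)\) must turn. They are therefore continuous. If \(|f'(0)|<2\), the angular velocity is bounded away from zero near the origin. Consequently, for \(a>0\),
\begin{equation}\label{node}
\begin{aligned}
y^-(a)=0&\ \Longrightarrow\ f(x)=mx\text{ near }0\text{ with }m\ge2,\\
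y^+(a)=0&\ \Longrightarrow\ f(x)=mx\text{ near }0\text{ with }m\le-2.
\end{aligned}
\end{equation}
In particular, \(y^+(a)\) and \(y^-(a)\) do not both vanish.

Fix \(c\ge0\). Call \(a>c\) \emph{regular} if both graphs of \(\gamma(a)\) cross \(x=c\) transversally. This is automatic for \(c>0\), and means \(y^+(a)>0>y^-(a)\) for \(c=0\). The half-return map \(P^c\) sends the upper ordinate of such an orbit on \(x=c\) to the lower one. A period annulus yields an interval on which \(P_R^0=P_L^0\).

The first lemma describes \(P^c\) on both sides of a given orbit.

\begin{lemma}\label{lm:factor}
Let \(a\) be regular. There are analytic germs \(h,\Psi,\sigma^+,\sigma^-\) at \(0\) such that \(h(\eta)=\eta^2/(2a)+O(\eta^3)\), \(\Psi\) is a decreasing involution fixing \(0\), \((\sigma^+)'(0)>0>(\sigma^-)'(0)\), and \(\sigma^\pm(0)\) are the ordinates of \(\gamma(a)\) on \(x=c\). Moreover,
\begin{align}
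P^c(\sigma^+(t))&=\sigma^-(t)&&\text{for small } t\le0,\label{inner}\\
P^c(\sigma^+(h(\eta)))&=\sigma^-(h(\Psi(\eta)))&&\text{for small } \eta\ge0.\label{outer}
\end{align}
\end{lemma}

\begin{proof}
Let \(f^0\) agree with \(f\) on \([0,a]\) and continue it analytically a little beyond \(a\). Let \(\sigma^\pm(t)\) be the ordinates on \(x=c\) of the orbit for \(f^0\) through \((a+t,f(a))\). The line \(y=f(a)\) is transversal at \((a,f(a))\), and \(\gamma(a)\) crosses every line \(x=x'\) with \(c\le x'<a\) transversally. Thus \(\sigma^\pm\) are compositions of analytic transition maps, and their derivatives have the stated signs. For \(t\le0\) the orbit remains in \(x\le a\), which gives \eqref{inner}.

Let \(h(\eta)\) be the value of \(t\) for the orbit of \(f^0\) through \((a,f(a)+\eta)\). It is analytic, and the equation \(\dd x/\!\dd y=(f^0(x)-y)/x\) gives its leading term. Define \(h^+\) in the same way from the analytic piece of \(f\) to the right of \(a\). Let \(\Psi\ne\id\) be the analytic involution with \(h^+\circ\Psi=h^+\). An orbit of \eqref{half} entering \(x>a\) at height \(f(a)+\eta\) leaves at height \(f(a)+\Psi(\eta)\). This gives \eqref{outer}.
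\end{proof}

We now show that equality of the two half-return maps propagates inward, even across an orbit tangent to switching lines on both sides.

\begin{lemma}\label{lm:inward}
Let \(a_R\) and \(a_L\) be regular, and suppose that \(\gamma_R(a_R)\) and \(\gamma_L(a_L)\) have the same upper ordinate \(y_0\) on \(x=c\). If \(P_R^c=P_L^c\) on some interval \((y_0,y_1)\), then \(P_R^c=P_L^c\) on a neighborhood of \(y_0\).
\end{lemma}

\begin{proof}
We construct one conjugacy from the upper graphs and another from the lower graphs, and prove that they coincide.

By continuity the two lower ordinates also agree. Hence
\[
A=(\sigma_L^+)^{-1}\circ\sigma_R^+,\qquad B=(\sigma_L^-)^{-1}\circ\sigma_R^-
\]
are analytic germs fixing \(0\), with positive derivatives. By \eqref{inner}, it suffices to prove \(A=B\).

On each side write \(h=k^2\) with \(k\) analytic and \(k'(0)>0\). Put \(\iota=k^{-1}\circ(-k)\), a decreasing involution. The germs \(s\mapsto s\sqrt{A(s^2)/s^2}\) and \(s\mapsto s\sqrt{B(s^2)/s^2}\) are odd and analytic. Composing them with \(k_R\) on the right and \(k_L^{-1}\) on the left, we obtain increasing analytic germs \(\varphi,\psi\) with
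\begin{equation}\label{lift}
h_L\circ\varphi=A\circ h_R,\quad h_L\circ\psi=B\circ h_R,\quad
\varphi\circ\iota_R=\iota_L\circ\varphi,\quad \psi\circ\iota_R=\iota_L\circ\psi .
\end{equation}
For small \(\eta>0\), we have \(\sigma_R^+(h_R(\eta))=\sigma_L^+(h_L(\varphi(\eta)))\). The hypothesis and \eqref{outer} then give
\[
h_L\bigl(\psi(\Psi_R(\eta))\bigr)=h_L\bigl(\Psi_L(\varphi(\eta))\bigr).
\]
Both arguments of \(h_L\) are negative, so they are equal. By analyticity,
\(\psi\circ\Psi_R=\Psi_L\circ\varphi\) on both sides of \(0\). Since \(\Psi_R\) and \(\Psi_L\) are involutions, also \(\varphi\circ\Psi_R=\Psi_L\circ\psi\).

Set \(\chi=\psi^{-1}\circ\varphi\). These two identities and \eqref{lift} imply
\begin{equation}\label{parity}
\iota_R\circ\chi\circ\iota_R=\chi,\qquad \Psi_R\circ\chi\circ\Psi_R=\chi^{-1}.
\end{equation}
Suppose that \(\chi\ne\id\). Replacing \(\chi\) by its inverse if necessary, we may assume that \(\chi(\eta)>\eta\) for small \(\eta>0\). Both involutions reverse the order. Thus \eqref{parity} gives both \(\chi(\eta)<\eta\) and \(\chi^{-1}(\eta)<\eta\) for small \(\eta<0\), which is impossible for an increasing germ.

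Hence \(\varphi=\psi\). By \eqref{lift}, \(A(t)=B(t)\) for small \(t\ge0\), and therefore \(A=B\).
\end{proof}

Once equality holds down to a tangency point, the functions themselves can be recovered.

\begin{lemma}\label{lm:compare}
Suppose that \(f_R=f_L\) on \([0,c]\) and that every abscissa in \((c,a]\) is regular for \(f_R\). If \(P_L^c\) is defined and equal to \(P_R^c\) at the corresponding upper ordinates, then \(f_R=f_L\) on \([0,a]\).
\end{lemma}

\begin{proof}
Otherwise, let \([0,c']\) be the largest interval on which the functions agree, so that \(c\le c'<a\). By piecewise analyticity we may assume \(f_R>f_L\) on some interval \((c',c'+\delta)\). The two systems coincide between \(x=c\) and \(x=c'\). Hence there are two orbit arcs, one for each system, that lie in \(c'\le x<c'+\delta\) and have the same two endpoints on \(x=c'\). When \(c'=0\), we use \eqref{node} to see that the turning abscissa for \(f_L\) tends to \(0\) with the endpoints.

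Write these arcs as \(x=x_R(y)\) and \(x=x_L(y)\). Near either endpoint, comparison for \(\dd y/\!\dd x=-x/(y-f(x))\) shows that the graph for \(f_R\) lies below the graph for \(f_L\). Thus \(x_R-x_L\) is positive near the lower endpoint and negative near the upper one. However, at every interior zero of this difference,
\[
\frac{\dd}{\dd y}(x_R-x_L)=\frac{f_R(x)-f_L(x)}{x}>0 .
\]
This is a contradiction.
\end{proof}

The inward continuation may stop at an orbit that tends to the origin. In that case the slope at the origin can be read from the half-return map.

\begin{lemma}\label{lm:node}
Suppose that \(f(x)=mx\) near \(0\) with \(m\ge2\). Let \(a>0\) satisfy \(y^-(a)=0\), and suppose that every larger abscissa is regular for \(c=0\). Put \(y_0=y^+(a)\). Then
\[
\lim_{y\to y_0^+}\frac{\log|P^0(y)|}{\log(y-y_0)}=\frac12+\frac{m}{2\sqrt{m^2-4}},
\]
where the right-hand side is \(+\infty\) for \(m=2\).
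\end{lemma}

\begin{proof}
Choose \(0<\varepsilon<a\) within the linear piece. Let \(0<\lambda_1\le\lambda_2\) be the roots of \(\lambda^2-m\lambda+1\), and put \(v_i=\lambda_ix-y\). In \(0<x<\varepsilon\) we have \(\dot v_i=-\lambda_iv_i\). A lower graph reaches the negative \(y\)-axis exactly when \(v_1>0\) on it. The orbit \(\gamma(a)\) is a limit of such orbits and does not reach that half-axis, so it has \(v_1=0\).

Let \(\delta\) be the value of \(v_1\) where the lower graph of the orbit from \((0,y)\) meets \(x=\varepsilon\). By \eqref{node}, \(y_0>0\). Transition maps of a Lipschitz field between transversals are bi-Lipschitz, so \(\delta\asymp y-y_0\).

If \(m>2\), then \(v_1^{\lambda_2}v_2^{-\lambda_1}\) is a first integral. On \(x=\varepsilon\) we have \(v_2\to(\lambda_2-\lambda_1)\varepsilon\), and on \(x=0\) we have \(v_1=v_2=|P^0(y)|\). Thus \(|P^0(y)|\asymp\delta^{\lambda_2/(\lambda_2-\lambda_1)}\). If \(m=2\), then \(x(t)=e^{-t}(\varepsilon-\delta t)\), and \(|P^0(y)|=\delta e^{-\varepsilon/\delta}\). Both formulas give the stated limit.
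\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cont}]
Let \(y_1\) be the upper ordinate of \(\Gamma\) on the \(y\)-axis. Let \((y_0,y_1]\) be the largest interval ending at \(y_1\) on which \(P_R^0\) and \(P_L^0\) are defined and equal. As \(y\) decreases to \(y_0\), the turning abscissas decrease to limits \(a_R,a_L\ge0\), and
\[
y_R^+(a_R)=y_L^+(a_L)=y_0,\qquad y_R^-(a_R)=y_L^-(a_L).
\]
If neither common ordinate vanished, Lemma~\ref{lm:inward} would enlarge the interval. There are therefore two cases.

First, suppose that both ordinates vanish. Then \(a_R=a_L=0\) by \eqref{node}, and Lemma~\ref{lm:compare} with \(c=0\) gives \(f_R=f_L\) up to the right turning point of \(\Gamma\).

Second, suppose that exactly one vanishes, so that \(a_R,a_L>0\). The change \((y,t,f)\mapsto(-y,-t,-f)\) allows us to assume that it is the lower one. By \eqref{node}, both functions are linear near \(0\), with slopes at least \(2\). The limit in Lemma~\ref{lm:node} is strictly decreasing in \(m\), so these slopes are equal. Choose \(0<c<\min\{a_R,a_L\}\) with \(f_R=f_L\) on \([0,c]\). Then \(P_R^c=P_L^c\) on an interval ending at the upper ordinate of \(\Gamma\) on \(x=c\). Every abscissa larger than \(c\) is now regular. Lemma~\ref{lm:inward} thus extends this equality down to \(y=f_R(c)\), and Lemma~\ref{lm:compare} gives the same conclusion as before.

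In both cases the left half of \(\Gamma\) is the reflection of its right half, and \(F\) is even on the projection of \(\Gamma\). This proves the theorem.
\end{proof}

\section{The discontinuous case}\label{sec3}

With jumps, an annulus can end at a tangency with an inner switching line, and Lemma~\ref{lm:inward} does not apply. We replace it by a continuation along the whole real line.

Call a germ at \(+\infty\) or \(-\infty\) \emph{admissible} if it has a convergent expansion \(Cy+\sum_{j\ge0}c_jy^{-j}\) with \(C\ne0\). Compositions and inverses of admissible germs are admissible. Two different admissible germs at the same end are eventually unequal. As in \cite{CCJL}, the transition of a large orbit across a strip in which \(f\) is affine is admissible and equals \(y+O(1/y)\). Indeed, \(v=1/y\) satisfies the analytic equation \(\dd v/\!\dd x=xv^3/(1-f(x)v)\).

Consider an affine function \(\ell(x)=b+mx\) with \(|m|<2\). Every orbit of \eqref{half} with \(f=\ell\) is a half-turn about \((0,b)\), and the half-return map on \(x=0\) is
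\begin{equation}\label{affine}
y\mapsto b-\kappa(y-b),\qquad \kappa=\exp\bigl(-\pi m/\sqrt{4-m^2}\bigr).
\end{equation}
For \(a>0\), the half-turn through \((a,y)\) meets \(x=a\) again at a point \((a,\iota(y))\), with \(\iota(y)=y\) at the tangency. The map \(\iota\) is a decreasing analytic involution of \(\R\). Its germ at \(+\infty\) is admissible and equals \(b-\kappa(y-b)+O(1/y)\). In particular, this germ determines \(\ell\).

For \(0\le a'<a\), let \(s^+(y)\) and \(s^-(y)\) be the upper and lower ordinates of the same half-turn on \(x=a'\). These crossings are transversal. Thus \(s^\pm\) are analytic on all of \(\R\), and
\[
s^\pm\circ\iota=s^\pm,\qquad s^\pm(y)\to\pm\infty\quad\text{as }|y|\to\infty .
\]

Now let \(f\) be piecewise linear on \((c,\infty)\), where \(c\ge0\), with all slopes in \((-2,2)\). Suppose that it has \(k\ge1\) switching points \(a_1<\dots<a_k\), and affine pieces \(\ell_1,\dots,\ell_{k+1}\). Put \(a_0=c\). Let \(s_j^\pm\) be the maps just defined for \(\ell_j\), from \(x=a_j\) to \(x=a_{j-1}\), and set
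\[
S^\pm=s_1^\pm\circ\dots\circ s_k^\pm .
\]
Let \(\iota\) and \(\Psi\) be the involutions on \(x=a_k\) for \(\ell_k\) and \(\ell_{k+1}\), respectively. Let \(\widehat f\) be obtained from \(f\) by extending \(\ell_k\) to infinity. Denote by \(P\) and \(\widehat P\) the germs at \(+\infty\) of the half-return maps on \(x=c\) for \(f\) and \(\widehat f\). They are admissible, and for large \(y\),
\begin{equation}\label{conj}
P(S^+(y))=S^-(\Psi(y)),\qquad \widehat P(S^+(y))=S^-(\iota(y)).
\end{equation}

The next lemma identifies the analytic continuation of the graph of \(P\).

\begin{lemma}\label{lm:ends}
The analytic curve \(\mathcal C(y)=\bigl(S^+(y),S^-(\Psi(y))\bigr)\), \(y\in\R\), traces the graph of \(P\) as \(y\to+\infty\), and the graph of
\[
\widetilde P=\widehat P\circ P^{-1}\circ\widehat P
\]
as \(y\to-\infty\). Moreover, \(\widetilde P\ne P\).
\end{lemma}

\begin{proof}
The first assertion is \eqref{conj}. As \(y\to-\infty\), the point \(u=\iota(y)\) tends to \(+\infty\). Since \(S^\pm\circ\iota=S^\pm\),
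\[
\mathcal C(y)=\bigl(S^+(u),\,S^-(\iota\circ\Psi\circ\iota(u))\bigr).
\]
By \eqref{conj}, this is a point of the graph of \(\widetilde P\).

If \(\widetilde P=P\), then the increasing germ \(P^{-1}\circ\widehat P\) is an involution, hence the identity. It follows that \(\iota=\Psi\) near \(+\infty\), so \(\ell_k=\ell_{k+1}\). This contradicts the fact that \(a_k\) is a switching point.
\end{proof}

A parity count now removes the outermost piece on each side.

\begin{lemma}\label{lm:remove}
Let \(f_R,f_L\) be piecewise linear on \((c,\infty)\), with all slopes in \((-2,2)\), and suppose that \(P_R=P_L\).
\begin{enumerate}
\item[(i)] If one of the functions is affine, then \(f_R=f_L\).
\item[(ii)] If neither is affine, then \(\widehat P_R=\widehat P_L\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that \(f_L\) is affine. Then \(P_L\) is the germ of a function \(\Lambda\) analytic on \(\R\), namely \eqref{affine} if \(c=0\) and an involution if \(c>0\). If \(f_R\) were not affine, the identity \(S_R^-\circ\Psi_R=\Lambda\circ S_R^+\) would hold for large \(y\), hence for all \(y\). Letting \(y\to-\infty\) would give \(\widetilde P_R=P_R\), contrary to Lemma~\ref{lm:ends}. Thus \(f_R\) is affine. An affine function is determined by its half-return germ, so \(f_R=f_L\).

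(ii) Consider
\[
Z=\{(y,y')\in\R^2:\mathcal C_R(y)=\mathcal C_L(y')\}.
\]
This is the zero set of a nonzero real analytic function on the plane. It is therefore a locally finite graph, with an even number of half-branches at every point \cite{Sul}.

For large \(M\), the set \(Z_M=Z\cap\{S_R^+(y)\le M\}\) is compact. Each of \(S_R^+\) and \(S_L^+\) takes every large value exactly twice, once near each end of \(\R\). By Lemma~\ref{lm:ends} and admissibility, \(Z\setminus Z_M\) consists of one arc for each true equality among
\[
P_R=P_L,\qquad \widetilde P_R=P_L,\qquad P_R=\widetilde P_L,\qquad \widetilde P_R=\widetilde P_L .
\]
The endpoints of these arcs are exactly the vertices of odd degree of the finite graph \(Z_M\). Hence an even number of the four equalities hold. The first holds by assumption, and the next two fail by Lemma~\ref{lm:ends}. Thus \(\widetilde P_R=\widetilde P_L\).

Write \(P=P_R=P_L\), and put \(\theta_R=P^{-1}\circ\widehat P_R\) and \(\theta_L=P^{-1}\circ\widehat P_L\). These are increasing admissible germs, and we have just shown that \(\theta_R\circ\theta_R=\theta_L\circ\theta_L\). If they were different, one would eventually exceed the other, and the same would hold for their second iterates. Hence \(\theta_R=\theta_L\), which proves (ii).
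\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:jump}]
We first prove that, in Lemma~\ref{lm:remove}, \(P_R=P_L\) always implies \(f_R=f_L\) away from the switching points. We argue by induction on the total number of switching points. If one function is affine, part (i) applies. Otherwise, part (ii) and the induction hypothesis give \(\widehat f_R=\widehat f_L\). Let \(a\) be the smaller of the last switching points of \(f_R\) and \(f_L\). The two functions agree on \((c,a)\), so their half-return germs on \(x=a\) coincide. One of them is affine on \((a,\infty)\), and part (i) shows that they agree there too.

Now choose an orbit \(\Gamma'\) of the annulus that surrounds \(\Gamma\) and is tangent to no switching line. On each side, extend to infinity the affine piece in which \(\Gamma'\) turns. For the resulting functions, every larger orbit crosses the switching lines in the same way as \(\Gamma'\). Their half-return maps on \(x=0\) are therefore analytic on a half-line, and they agree near \(\Gamma'\). Hence they agree at infinity, and the two extended functions are equal. This gives the required symmetry inside \(\Gamma'\), and in particular along \(\Gamma\).
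\end{proof}

The example rests on a first integral that stays continuous across the jumps of \(f\).

\begin{lemma}\label{lm:zigzag}
Let \(p\) be continuous and piecewise linear with slopes \(\pm\sqrt2\), and let \(f=p+xp'/2\). Then
\[
H(x,y)=y+\frac{x^2}{2(y-p(x))}
\]
is constant along every crossing orbit of \eqref{half} that avoids \(y=p(x)\).
\end{lemma}

\begin{proof}
Put \(w=y-p(x)\). Within each piece, \(\dot x=w-xp'/2\) and \(\dot w=-x-p'\dot x\). Thus
\[
\dot H=-x+\frac{x\dot x}{w}-\frac{x^2\dot w}{2w^2}
=\frac{x^3}{2w^2}\Bigl(1-\frac{p'^2}{2}\Bigr)=0 .
\]
Since \(H\) is continuous across the switching lines, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:example}]
On \((1,3)\), the function \(f_R\) has the form in Lemma~\ref{lm:zigzag}, with \(p(x)=\sqrt2\,(1-|x-2|)\). So does \(f_L=-f_R\), with \(p\) replaced by \(-p\). In both cases \(p(1)=p(3)=0\).

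For a large orbit of either half-system, let \(y_1,y_3\) be its upper ordinates on \(x=1,3\), and let \(\bar y_1,\bar y_3\) be its lower ones. In \(x>3\) the orbit is an arc of a circle centered at the origin, so \(\bar y_3=-y_3\). Lemma~\ref{lm:zigzag} gives
\[
\bar y_1+\frac1{2\bar y_1}=\bar y_3+\frac9{2\bar y_3}
=-\Bigl(y_3+\frac9{2y_3}\Bigr)=-\Bigl(y_1+\frac1{2y_1}\Bigr).
\]
The function \(y+1/(2y)\) is injective for \(|y|>1\), so \(\bar y_1=-y_1\). In \(0<x<1\) the orbit again follows circles centered at the origin. Hence \(P_R(y)=P_L(y)=-y\) for all large \(y\), and infinity is a center.
\end{proof}

We indicate where this example comes from. In the variable \(z=x^2/2\), system \eqref{half} is the backward Loewner equation \(\dd y/\!\dd z=-1/(y-f)\). Pieces of slope \(\pm3/\sqrt2\) generate arcs of a half-circle \cite{KNK}, and two arcs at opposite ends of a half-circle can be grown in either order.

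\section{The order of the focus at infinity}\label{sec4}

We use the following estimate of Gabrielov \cite{Gab}. Let a polynomial vector field of degree at most \(q\) in \(\mathbb C^N\) be nonzero at a point, and let \(Q\) be a polynomial of degree at most \(d\), where \(d\ge N-1\). If \(Q\) does not vanish identically on the trajectory through that point, then its order of vanishing there along the trajectory is at most
\begin{equation}\label{gab}
2^{2N-1}\sum_{i=1}^N\bigl(d+(i-1)(q-1)\bigr)^{2N}.
\end{equation}

Cut one turn of a large orbit of \eqref{sys} at the switching lines and the \(y\)-axis, beginning on the positive half-axis. This gives \(M\le2n+2\) arcs, with successive endpoints \((\xi_j,y_j)\), \(0\le j\le M\), and \(y_M=\Pi(y_0)\). The abscissas \(\xi_j\) are constants. The outermost pieces have slopes in \((-2,2)\), so each \(y_j\) is an admissible germ in \(y_0\). Consequently, \(w_j=y_0/y_j\) is analytic and nonzero at \(u=0\), where \(u=1/y_0\).

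The following lemma replaces the matching conditions by a nonsingular polynomial differential system.

\begin{lemma}\label{lm:field}
The curve \(u\mapsto(u,w_1(u),\dots,w_M(u))\) is a trajectory of a polynomial vector field of degree at most \(6M\), whose \(u\)-component equals \(1\) on \(u=0\).
\end{lemma}

\begin{proof}
Suppose that \(F=\ell=b+mx\) along the \(j\)th arc. Following the use of inverse integrating factors in \cite{CF}, put
\[
V=(y-b)^2-mx(y-b)+x^2,\qquad \omega=\frac{x\dd x+(y-\ell(x))\dd y}{V}.
\]
The form \(\omega\) is closed and vanishes along orbits. Also \(V>0\) on the arc: either \(|m|<2\), or \(x\) is bounded and \(|y|\) is large. Integrating \(\omega\) around the region between two neighboring arcs gives
\[
\frac{(y_j-\ell(\xi_j))\dd y_j}{V(\xi_j,y_j)}
=\frac{(y_{j-1}-\ell(\xi_{j-1}))\dd y_{j-1}}{V(\xi_{j-1},y_{j-1})}.
\]
In terms of \(u_j=1/y_j\), this reads
\[
\frac{\dd u_j}{u_j}=\frac{A_j}{B_j}\,\frac{\dd u_{j-1}}{u_{j-1}},
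\]
where \(A_j,B_j\) are polynomials of degree at most \(3\) in \((u_{j-1},u_j)\) with constant term \(1\).

Substitute \(u_j=uw_j\), with \(w_0=1\), and set
\[
D=\prod_{i=1}^MB_i,\qquad D_j=\prod_{i\le j}A_i\prod_{i>j}B_i .
\]
These polynomials have degree at most \(6M\) in \((u,w_1,\dots,w_M)\) and equal \(1\) on \(u=0\). Multiplying the first \(j\) relations, we obtain \(1+uw_j'/w_j=D_j/D\). Since \(u\) divides \(D_j-D\), the required field is
\[
D\,\partial_u+\sum_{j=1}^Mw_j\frac{D_j-D}{u}\,\partial_{w_j}.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:order}]
The left-hand side of \eqref{focal} equals \(1/w_M-1\). It has the same order at \(u=0\) as the polynomial \(w_M-1\) restricted to the trajectory in Lemma~\ref{lm:field}. Suppose that infinity is not a center. Apply \eqref{gab} with \(N=M+1\le2n+3\), \(d=N\) and \(q=6N\). The order of the focus is then at most
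\[
2^{2N-1}N(6N^2)^{2N}\le(4N)^{4N}\le(8n+12)^{8n+12}.
\]
Hence one of the stated focal values is nonzero. The converse holds by definition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCJL}
S. Cai, H. Chen, J. Jin, Y. Lu, Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems I. The continuous case, arXiv:2610.10050, 2026.

\bibitem{CF}
V. Carmona, F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, {\it J. Differential Equations}, {\bf 305} (2021), 319--346.

\bibitem{CFN}
V. Carmona, F. Fern\'andez-S\'anchez, D. D. Novaes, A succinct characterization of period annuli in planar piecewise linear differential systems with a straight line of nonsmoothness, {\it J. Nonlinear Sci.}, {\bf 33} (2023), Paper No. 88.

\bibitem{CDKL}
H. Chen, D. Dai, V. Kaloshin, Z. Li, Cyclicity of lips and center-focus problem at infinity, arXiv:2608.17773, 2026.

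\bibitem{CJLL}
H. Chen, J. Jin, S. Li, Y. Lu, Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems II. The discontinuous case, arXiv:2610.11916, 2026.

\bibitem{CLZZ}
H. Chen, Z. Li, R. Zhang, X. Zhang, The number of limit cycles of piecewise linear Li\'enard systems, arXiv:2608.19542, 2026.

\bibitem{Cherkas}
L. A. Cherkas, Conditions for a Li\'enard equation to have a center, {\it Differential Equations}, {\bf 12} (1976), 201--206.

\bibitem{Chris}
C. Christopher, An algebraic approach to the classification of centers in polynomial Li\'enard systems, {\it J. Math. Anal. Appl.}, {\bf 229} (1999), 319--329.

\bibitem{CPG}
B. Coll, R. Prohens, A. Gasull, The center problem for discontinuous Li\'enard differential equation, {\it Internat. J. Bifur. Chaos}, {\bf 9} (1999), 1751--1761.

\bibitem{FPRT}
E. Freire, E. Ponce, F. Rodrigo, F. Torres, Bifurcation sets of continuous piecewise linear systems with two zones, {\it Internat. J. Bifur. Chaos}, {\bf 8} (1998), 2073--2097.

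\bibitem{FPTT}
E. Freire, E. Ponce, J. Torregrosa, F. Torres, Limit cycles from a monodromic infinity in planar piecewise linear systems, {\it J. Math. Anal. Appl.}, {\bf 496} (2021), Paper No. 124818.

\bibitem{Gab}
A. Gabrielov, Multiplicity of a zero of an analytic function on a trajectory of a vector field, in {\it The Arnoldfest}, Fields Inst. Commun., 24, Amer. Math. Soc., Providence, 1999, 191--200.

\bibitem{KNK}
W. Kager, B. Nienhuis, L. P. Kadanoff, Exact solutions for Loewner evolutions, {\it J. Stat. Phys.}, {\bf 115} (2004), 805--822.

\bibitem{Smale}
S. Smale, Mathematical problems for the next century, {\it Math. Intell.}, {\bf 20} (1998), 7--15.

\bibitem{Sul}
D. Sullivan, Combinatorial invariants of analytic spaces, in {\it Proceedings of Liverpool Singularities Symposium I}, Lecture Notes in Math., 192, Springer, Berlin, 1971, 165--168.

\bibitem{Tei}
M. A. Teixeira, On topological stability of divergent diagrams of folds, {\it Math. Z.}, {\bf 180} (1982), 361--371.

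\bibitem{T}
A. Tonnelier, The McKean's caricature of the FitzHugh--Nagumo model. I. The space-clamped system, {\it SIAM J. Appl. Math.}, {\bf 63} (2002), 459--484.

\end{thebibliography}
\end{document}
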